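# Equal subset sums of vectors in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n(k)$ be the largest number of equal subset sums of $k$ vectors in $\mathbb R^n$, any $n$ of which are linearly independent. We show that $f_3(k)$ has order $2^k/k^{7/2}$, which settles the problem of Griggs and Rote in 3-space. We also find the asymptotics of $f_2(k)$, and we improve Halász' upper bound by a power of $k$ for every $n\ge3$. The proofs relate $f_n(k)$ to sets of $n$-wise independent points in lattices of rank at least $n$. For such sets we obtain a power improvement of the probabilistic bound in every rank above $n\ge4$. For instance, the grid $[N]^4$ contains $\Omega(N^{24/17})$ points with no four coplanar.

## 1. Introduction and statement of results

The following version of the Littlewood–Offord problem was studied by Griggs and Rote [7]. *How many of the $2^k$ subset sums of $k$ vectors in $\mathbb R^n$ can be equal, if any $n$ of the vectors are linearly independent?* Denote the maximum by $f_n(k)$. We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\ll X$. Implied constants may depend on the dimensions and on other fixed parameters.

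The known estimates are
$$\frac{2^k}{k^{3n/2-1}}\ll f_n(k)\ll\frac{2^k}{k^{n/2+\lfloor n/2\rfloor}}.\tag{1}$$
The lower bound is from [7]. The upper one follows from the work of Halász [8], as noted in [2]. In 3-space the two bounds differ by a factor of $k$.

Halász observed that a small ball in $\mathbb Z^n$ with many points in general position would improve the lower bound. Bárány, Harcos, Pach and Tardos [2] proved that no ball has enough such points. This left the gap in (1) open, because vectors in $\mathbb R^n$ may generate a group of rank larger than $n$. Our starting point is that Halász' construction accounts for the whole problem once larger ranks are admitted.

For $r\ge n\ge2$, let $V_{n,r}(k)$ be the least product $N_1\cdots N_r$ of positive integers for which the box $\prod[-N_i,N_i]$ contains $k$ lattice points, any $n$ of them linearly independent. Put
$$F_n(k)=\max_{n\le r\le 3n}\frac1{k^{r/2}\,V_{n,r}(k)}.$$

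**Theorem 1.** *For every $n\ge2$,*
$$2^kF_n(k)\ll f_n(k)\ll 2^kF_n(\lceil k/2\rceil).$$

Lower estimates for $V_{n,r}(k)$ then give the following.

**Theorem 2.** *For every $n\ge3$,*
$$f_n(k)\ll\frac{2^k}{k^{n+1/2}}.$$
*If $4$ divides $n$, the exponent can be increased to $n+\frac12+\frac{n}{4n+4}$.*

**Corollary.** *We have $f_3(k)\asymp 2^k/k^{7/2}$.*

**Remark 1.** This order is attained in two different ranks. The vectors of Griggs and Rote have rank 3. For rank 4, take an odd prime $p$ and a quadratic non-residue $\nu$. The $p^2$ vectors
$$(1,\ x,\ y,\ (x^2-\nu y^2)\bmod p),\qquad 0\le x,y<p,$$
are 3-wise independent (compare [12]). Thus $V_{3,4}(k)\ll k^{3/2}$, and Theorem 1 again gives $2^k/k^{7/2}$.

In the plane the bounds in (1) have the same order, and we can determine the constant. With $\varphi$ denoting Euler's function, let
$$\sigma(a)=\frac1a\sum_{1\le m\le a}\frac{\varphi(m)}m\Bigl(1-\frac{m^2}{a^2}\Bigr)^{3/2},\qquad \sigma=\sup_{a>0}\sigma(a).$$

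**Theorem 3.** *As $k\to\infty$,*
$$f_2(k)=\Bigl(\frac{64\sigma}{3\pi}+o(1)\Bigr)\frac{2^k}{k^2}.$$

**Remark 2.** The primitive vectors in a half-disc correspond to $\lim_{a\to\infty}\sigma(a)=9/(8\pi)=0.3580\ldots$, and give the constant $24/\pi^2$. They are not optimal, since $\sigma(5.8)=0.3588\ldots$. Hence the supremum is attained at a finite $a$. The optimal constant comes from a long ellipse whose lattice points lie on boundedly many parallel lines. Bárány and Tokushige [3] found a similar phenomenon for convex lattice polygons of minimum area.

By [2], $V_{n,n}(k)\asymp k^{n-1}$. Theorem 1 makes it natural to ask whether a smaller volume suffices in higher rank. We answer this in the affine form considered by Brass and Knauer [4] and Lefmann [9].

Let $a_{n,d}(N)$ be the largest size of a subset of $[N]^d=\{1,\dots,N\}^d$ in which any $n$ points are affinely independent. For $d\ge n\ge4$, the deletion method gives $a_{n,d}(N)\gg N^{d/(n-1)}$, as shown by Ghosal, Goenka and Keevash [6]. This exponent is never the right one.

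**Theorem 4.** *Let $d\ge n\ge4$. There is a $\gamma>0$ such that*
$$a_{n,d}(N)\gg N^{d/(n-1-\gamma)},$$
*and hence $V_{n,d+1}(k)\ll k^{n-1-\gamma}$. For $n=4$ and $d\le7$ one can take $\gamma=(d-3)/6$.*

For sets with no four coplanar points in dimensions 4, 5 and 6, the exponents $4/3$, $5/3$ and $2$ are thus replaced by $24/17$, $15/8$ and $12/5$.

**Remark 3.** For $n=4m$, the proof of Theorem 2 also gives $a_{n,d}(N)\ll N^{d/(2m+m/d)}$. For $m\ge2$ this improves the bound $N^{d/(2m+1/d)}$ of Suk and Zeng [13].

Section 2 derives Theorem 1 from the inverse theorem of Nguyen and Vu [11]. In Section 3 we combine it with the covering theorem of [2], as extended by Balko, Cibulka and Valtr [1], to get the first part of Theorem 2. The second part builds on the idea of dividing differences by a common factor, which is used in [5] and [13].

Theorem 3 is proved in Section 4. Nguyen [10] used the inverse theorem to obtain the corresponding asymptotics for distinct real numbers.

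Section 5 contains the proof of Theorem 4. When $d$ is large in terms of $n$, an improvement of this kind follows directly from the codes of Yekhanin and Dumer [14]. We show how to carry part of their gain down to every dimension $d\ge n$.

We shall repeatedly use a standard consequence of Minkowski's second theorem. If $\mathcal C$ is a convex body symmetric about the origin, and the points of a lattice $\mathcal L$ in $\mathcal C$ span the space, then
$$|\mathcal C\cap\mathcal L|\ll\operatorname{vol}(\mathcal C)/\det\mathcal L.\tag{2}$$

## 2. Proof of Theorem 1

For a system of vectors, let $\rho$ be the largest probability with which the sum of a uniformly random subset takes a single value. Deleting vectors cannot decrease $\rho$, and neither can applying a linear map.

Take $k$ points as in the definition of $V_{n,r}(k)$. The $i$-th coordinate of a random subset sum has variance at most $kN_i^2/4$. By Chebyshev's inequality, with probability at least $1/2$ the sum lies in a fixed set of $O(k^{r/2}N_1\cdots N_r)$ lattice points. A generic linear map to $\mathbb R^n$ preserves the independence of every $n$-tuple. This proves the lower bound.

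For the upper bound we need the following result. A *proper symmetric progression of rank $r$* is the image of the integer points of a box $\prod_{i\le r}[-N_i,N_i]$ under a homomorphism that is injective on them.

**Inverse theorem** (Nguyen and Vu [11]). *Fix $C>0$ and $0<\epsilon<1$. Suppose that $k$ elements of a torsion-free abelian group satisfy $\rho\ge k^{-C}$. Then all but at most $\epsilon k$ of them lie in a proper symmetric progression of rank $r=O(1)$ and size $O(\rho^{-1}k^{-r/2})$.*

By (1), an extremal system has $\rho\gg k^{1-3n/2}$, so the theorem applies with $\epsilon=1/2$. Pull the vectors in the progression back to $\mathbb Z^r$. We obtain at least $k/2$ lattice points. Any $n$ of them are independent, because their images are, and in particular $r\ge n$. Replacing each zero side $N_i$ by 1 changes the size of the box by a bounded factor. Therefore
$$V_{n,r}(\lceil k/2\rceil)\ll\rho^{-1}k^{-r/2}.$$
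The left side is at least 1, so $r\le3n$ for large $k$. The upper bound follows. ∎

## 3. Proof of Theorem 2

Let $A$ be a set of $k$ lattice points in $\prod_{i\le r}[-N_i,N_i]$, any $n$ of them independent, and put $V=N_1\cdots N_r$.

We use the following case of the covering theorem in [1]. If a symmetric convex body in $\mathbb R^r$ has successive minima $\lambda_1\le\dots\le\lambda_r\le1$, and $1\le j<r$, then its lattice points can be covered by
$$O\bigl((\lambda_1\cdots\lambda_r)^{-(r-j)/(r-1)}\bigr)$$
subspaces of dimension $j$. For our box the product of the minima is $1/V$. A subspace of dimension $n-1$ contains at most $n-1$ points of $A$, so
$$V\gg k^{(r-1)/(r-n+1)}.\tag{3}$$
Moreover, the $\lfloor n/2\rfloor$-element subsets of $A$ have distinct sums, whence
$$V\gg k^{\lfloor n/2\rfloor}.\tag{4}$$
Using (3) for $r\le n+1$ and (4) otherwise, we get
$$k^{r/2}V\gg\begin{cases}k^{3n/2-1}&\text{if } r=n,\\ k^{n+1/2}&\text{if } r=n+1,\\ k^{n/2+\lfloor n/2\rfloor+1}&\text{if } r\ge n+2.\end{cases}\tag{5}$$
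For $n\ge3$ each exponent is at least $n+1/2$. By Theorem 1, this proves the first assertion, and with (1) it proves the Corollary.

Now let $n=4m$. The first and third exponents in (5) are then at least $n+1$. So it suffices to prove
$$V\gg k^{2m+m/r}\tag{6}$$
and to apply this with $r=n+1$. The pigeonhole principle gives many pairs of $m$-sets with congruent sums, but overlapping pairs may produce few distinct differences. The next lemma supplies disjoint pairs.

**Lemma 1.** *For every $m$ there is an $\epsilon>0$ with the following property. Let $\phi$ map a set of $k$ elements to an abelian group, with $k$ large, and write $\phi(I)=\sum_{x\in I}\phi(x)$. Suppose that $\phi(I)$ takes at most $\epsilon k^m$ values on the $m$-sets $I$. Then there are $\gg k^m$ pairs of disjoint $m$-sets $I,J$ with $\phi(I)=\phi(J)$.*

*Proof.* Put $t=3m^2$. By the Erdős–Rado sunflower lemma, the $m$-sets with a given sum can be partitioned into sunflowers with $t$ petals and a remainder of at most $m!\,t^m$ sets. If $\epsilon$ is small, this produces $\gg k^m$ sunflowers in all. For some $1\le j\le m$, there are $\gg k^m$ of them whose petals have size $j$.

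A *bundle* is a family of $t$ pairwise disjoint $j$-sets with equal sums. The petals of each of these sunflowers form a bundle, and any $j$-set is a petal of at most $k^{m-j}$ of the sunflowers. Hence we can greedily choose $\gg k^j$ bundles with no common member.

Let $c>0$ be small. Whenever a $(j-1)$-set is contained in at least one but fewer than $ck$ members, delete the bundles of these members. At most $ck^j$ bundles are deleted altogether, so $\gg k^j$ survive.

Choose a surviving member $P$, and start with $I=P$ and $J=\emptyset$. Repeat the following two steps.

1. Replace $P$ by a member of its bundle that avoids all elements used so far. If $|I|=m$, add $P$ to $J$ and stop.
2. Move one element of $P$ to $J$. Extend the remaining $j-1$ elements to a surviving member $P$ by an unused element $x$, and add $x$ to $I$.

At most $m^2+m<t$ elements are ever used. So step 1 is always possible, and step 2 offers at least $ck-t$ choices of $x$. Until the last addition to $J$, both steps preserve the identities
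$$\phi(I)=\phi(J)+\phi(P),\qquad |I|=|J|+j.$$
We therefore end with disjoint $m$-sets having equal sums.

Make all choices other than the first $P$ and the elements $x$ by a fixed rule. There remain $\gg k^j\cdot k^{m-j}$ ways to run the procedure, and each $I$ arises at most $m!$ times. ∎

By (4), we can choose a real number $Q\ge1$ with
$$\prod_{i=1}^r\min(Q,N_i)=\epsilon(3m)^{-r}k^m.\tag{7}$$
Then $Q\gg k^{m/r}$. For each integer $q\in[Q,2Q]$, the sums of $m$ points of $A$ occupy at most
$$\prod_i\min(2Q,2mN_i+1)\le\epsilon k^m$$
residue classes modulo $q$. Lemma 1 therefore gives $\gg Qk^m$ triples $(q,I,J)$, with $I,J\subset A$ disjoint $m$-sets, for which
$$y=\frac1q\Bigl(\sum_{v\in I}v-\sum_{v\in J}v\Bigr)$$
is an integer vector.

Different triples give different vectors $y$. Indeed, an equality would be a linear relation among at most $4m=n$ points of $A$. All its coefficients would vanish, forcing the two triples to coincide.

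Since $|y_i|\le2mN_i/Q$, it follows from (7) that
$$Qk^m\ll\prod_i\max(1,N_i/Q)\ll V/k^m.$$
This proves (6) and Theorem 2. For Remark 3, apply the same argument to the points $(1,x)$ with $x\in[N]^d$. One side of the box is then 1, so (7) gives $Q\gg k^{m/d}$. ∎

## 4. Proof of Theorem 3

For pairwise independent vectors $v_1,\dots,v_k\in\mathbb Z^2$, put $M=\sum v_iv_i^T$. We first express $\rho$ through $\det M$, and then minimize this determinant.

**Lemma 2.** *Fix $C,\delta>0$. Suppose that the $v_i$ lie in a symmetric convex body $\mathcal C$ of area at most $Ck$, and that every proper sublattice of $\mathbb Z^2$ misses at least $\delta k$ of them. Then*
$$\rho=\frac{2+o(1)}{\pi\sqrt{\det M}}.$$

*Proof.* Use the norm $|\theta|=\max_{v\in\mathcal C}|\theta\cdot v|$. For $\theta\ne0$, the part of $\mathcal C$ in the strip $|\theta\cdot v|\le\eta|\theta|$ has area $O(\eta k)$. By (2), there is a constant $\eta_0>0$ such that for $\eta=\eta_0$ every such strip contains fewer than $k/2$ of the vectors. Consequently
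$$\theta^TM\theta\asymp k|\theta|^2.\tag{8}$$
The area of $\mathcal C$ is $\asymp k$, again by (2), so $\sqrt{\det M}\asymp k^2$.

Let $s=\frac12\sum v_i$. The probability that a random subset sum equals $x\in\mathbb Z^2$ is
$$\int_{\mathbb R^2/\mathbb Z^2}e^{2\pi i\,\theta\cdot(s-x)}\prod_{j=1}^k\cos(\pi\theta\cdot v_j)\,d\theta.\tag{9}$$
Nonzero integer vectors have norm at least 1, so the set $U=\{|\theta|<1/2\}$ embeds in the torus.

Fix a sufficiently small $\eta>0$. Suppose that $\theta\cdot v_i$ is within $\eta$ of an integer $l_i$ for more than $(1-\eta)k$ indices. The corresponding lattice points $(v_i,l_i)$ lie in the body
$$\{(v,l):v\in\mathcal C,\ |\theta\cdot v-l|\le\eta\},$$
whose volume is at most $2\eta Ck$. By (2), they do not span $\mathbb R^3$. Since the $v_i$ are pairwise independent, we have $l_i=\theta'\cdot v_i$ for these indices, with some $\theta'\in\mathbb Q^2$. The hypothesis on sublattices forces $\theta'\in\mathbb Z^2$, and the choice of $\eta_0$ gives $|\theta-\theta'|\le\eta/\eta_0<1/2$.

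Thus, outside $U$, at least $\eta k$ factors in (9) have absolute value at most $\cos\pi\eta$. This part of the integral is exponentially small.

On $U$, the product of cosines lies between $0$ and $\exp(-\pi^2\theta^TM\theta/2)$. It is asymptotic to the latter when $|\theta|\le k^{-1/3}$. By (8), its integral over $U$ is therefore $(2+o(1))/(\pi\sqrt{\det M})$, and the range $|\theta|>k^{-1/3}$ is negligible. This gives the upper bound for every $x$.

As $\mathcal C$ contains two independent lattice points, we can choose $x$ with $s-x\in\mathcal C$. The exponential factor in (9) is then $1+o(1)$ for $|\theta|\le k^{-1/3}$, which gives the lower bound. ∎

For a positive definite quadratic form $Q$ of determinant 1, let
$$W_Q(\tau)=\sum_v\max(\tau-Q(v),0),$$
where $v$ runs over the primitive vectors of $\mathbb Z^2$ up to sign. In a lattice basis whose second vector is shortest for $Q$, we have
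$$Q(m,j)=\lambda^{-1}m^2+\lambda(j+\beta m)^2,\qquad 0<\lambda\le2/\sqrt3.\tag{10}$$

**Lemma 3.** *For every form (10) and every $\tau\ge2$,*
$$W_Q(\tau)=\tfrac43\,\sigma\bigl(\sqrt{\lambda\tau}\bigr)\,\tau^2+O(\tau^{3/2}\log\tau),$$
*with an absolute implied constant.*

*Proof.* Put $a=\sqrt{\lambda\tau}$. The row $m=0$ contributes at most $\tau$. For $1\le m\le a$, the function $j\mapsto\max(\tau-Q(m,j),0)$ is unimodal and bounded by $\tau$. Its integral is
$$\frac{4\tau^2}{3a}\Bigl(1-\frac{m^2}{a^2}\Bigr)^{3/2}.$$
By Möbius inversion, its sum over the integers $j$ coprime to $m$ is $\varphi(m)/m$ times this integral, with an error of $O(\tau)$ for each divisor of $m$. Summing over $m\le a\ll\sqrt\tau$ proves the lemma. ∎

For every such $Q$ we have $\sum Q(v_i)\ge2\sqrt{\det M}$, with equality when the matrix of $Q$ is proportional to $M^{-1}$. Take the latter form. The $v_i$ are multiples of distinct primitive vectors, so
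$$2\sqrt{\det M}\ge k\tau-W_Q(\tau).$$
With $\tau=3k/(8\sigma)$, Lemma 3 yields
$$\sqrt{\det M}\ge\Bigl(\frac3{32\sigma}-o(1)\Bigr)k^2.\tag{11}$$

Now consider an extremal system of $k$ vectors in $\mathbb R^2$, and fix $0<\epsilon<1/4$. By (1), $\rho\gg k^{-2}$. The inverse theorem places all but $\epsilon k$ of the vectors in a progression of rank $r$ and size $O(k^{2-r/2})$. They are distinct and pairwise independent, so $r=2$. We may therefore regard them as points of $\mathbb Z^2$ in a box of area $O(k)$.

By (2), a sublattice containing $k/2$ of these points has index at most some constant $C_1\ge2$. Put $\delta=\epsilon/C_1$. As long as a proper sublattice of the current lattice misses fewer than $\delta k$ of the current vectors, pass to it and discard the vectors it misses. Each step at least doubles the index, so there are at most $\log_2C_1$ steps.

At least $(1-2\epsilon)k$ vectors remain, and they satisfy the hypotheses of Lemma 2 in the final lattice. Together with (11), this gives
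$$\rho\le\Bigl(\frac{64\sigma}{3\pi}+o(1)\Bigr)\frac1{(1-2\epsilon)^2k^2}.$$
Letting $\epsilon\to0$ proves the upper bound.

For the lower bound, fix $a>1$ and take (10) with $\lambda=a^2/\tau$ and $\beta=0$. Consider the primitive vectors $(m,j)$ with $m\ge1$ and $Q(m,j)\le\tau$. Their number $k$ is $\asymp\tau$, and it increases by bounded jumps as $\tau$ grows. They include $\gg k$ consecutive vectors $(1,j)$, so Lemma 2 applies. By Lemma 3,
$$2\sqrt{\det M}\le\sum Q(v_i)=k\tau-\Bigl(\frac43\sigma(a)+o(1)\Bigr)\tau^2\le\Bigl(\frac3{16\sigma(a)}+o(1)\Bigr)k^2.$$
Hence $\rho\ge(64\sigma(a)/(3\pi)-o(1))k^{-2}$. Deleting boundedly many vectors gives the same estimate for every large $k$. Taking the supremum over $a$ completes the proof. ∎

## 5. Proof of Theorem 4

Most affine dependences among random grid points have small coefficients. We attach extra integer coordinates to the points so that such dependences persist in the longer vectors, and then exclude them by a code. The other dependences are rare enough to be removed by deletion.

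We start with the code of Yekhanin and Dumer [14], and include its short proof.

**Lemma 4.** *Let $m>(n-2)!$ be a prime, and put*
$$D=(n-2)m+\Bigl\lceil \frac m{n-1}\Bigr\rceil.$$
*For every prime $p>n$ there is a set $K\subset\mathbb F_p^D$ of $p^m$ points, any $n$ of which are affinely independent.*

*Proof.* Write $x\in\mathbb F_{p^m}$ in coordinates over $\mathbb F_p$. Pad with zeros and split the coordinates into $\lceil m/(n-1)\rceil$ blocks of length $n-1$. Regard each block as an element of $\mathbb F_{p^{n-1}}$, and let $G(x)$ be the vector of their norms. Then $G$ is a homogeneous polynomial map of degree $n-1$ over $\mathbb F_p$, and $G(x)\ne0$ for $x\ne0$. Let $K$ consist of the points $(x,x^2,\dots,x^{n-2},G(x))$.

Suppose that distinct $x_1,\dots,x_n$ give an affine relation with coefficients $a_i\in\mathbb F_p$. By the Vandermonde determinant, no $a_i$ is zero. Write $x_i=x_1+t_i(x_2-x_1)$, so that $t_1=0$, $t_2=1$ and
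$$\sum_i a_it_i^j=0\qquad(0\le j\le n-2).$$
Thus $(t_3,\dots,t_n)$ solves $n-2$ equations over $\mathbb F_p$, of degrees $1,\dots,n-2$. The Jacobian $(ja_it_i^{j-1})$ is nonsingular, so by Bézout's theorem this solution has at most $(n-2)!$ conjugates. Their number divides the prime $m$, so all $t_i$ lie in $\mathbb F_p$.

The leading coefficient of $G(x_1+t(x_2-x_1))$, as a polynomial in $t$, is $G(x_2-x_1)\ne0$. Hence $\sum a_iG(x_i)=0$ implies $\sum a_it_i^{n-1}=0$. The Vandermonde determinant now forces every $a_i$ to vanish, a contradiction. ∎

Fix $m$ as in the lemma, large enough that $D\ge d$. Since $D<m(n-1)$, the number
$$t=\frac{m(n-1)-D}{D-n+1}$$
is positive. Put $e=D-d$. Given a large $N$, choose a prime $p$ with $N^d\asymp p^{D+te}$, and let $\delta=p^{-t}$ and $k=p^m$. Then
$$N^d\delta^e\asymp p^D,\qquad N^d\asymp k^{n-1}\delta^{d-n+1}.\tag{12}$$

Choose an $e\times d$ matrix $\Theta$ and a vector $\theta\in\mathbb R^e$, with independent entries uniform in $[0,p)$. Call $y\in[N]^d$ *admissible* if
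$$\Theta y+\theta\in w+[0,\delta)^e\quad\text{for some }w\in\mathbb Z^e.$$
In this case the *label* of $y$ is $(y,w)\bmod p\in\mathbb F_p^D$.

Independently, let $K'$ be the image of $K$ under a uniformly random invertible affine map. Select the admissible points whose labels lie in $K'$. Each point is selected with probability $\alpha=\delta^ep^{m-D}$, and $\alpha N^d\asymp k$ by (12).

A *circuit* is a minimal affinely dependent set of grid points.

**Claim.** *The expected number of pairs of selected points with equal labels is $O(k)$. So is the expected number of circuits of at most $n$ selected points with distinct labels.*

We first deduce the theorem. Retain each selected point independently with a small constant probability $\epsilon$, and delete one point from each retained pair or circuit of the kind in the Claim. The expected number of points retained is $\asymp\epsilon k$, and the expected number deleted is $O(\epsilon^2k)$. So some outcome leaves $\gg k$ points with no circuit of size at most $n$. By (12),
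$$N^d\asymp k^{n-1-\gamma},\qquad \gamma=\frac{t(d-n+1)}m>0.$$
This is the required bound on $a_{n,d}(N)$. Adding a coordinate equal to 1 gives the bound on $V_{n,d+1}(k)$. For $n=4$ and $d\le7$, take $m=3$, so that $D=7$ and $t=1/2$.

*Proof of Claim.* If $y\ne y'$ have equal labels, then $y\equiv y'\pmod p$, and every coordinate of $\Theta(y-y')$ is within $\delta$ of $p\mathbb Z$. As $N\gg p$, there are $O((N/p)^d)$ choices of $y'$ for each $y$. Modulo $p$, the vector $\Theta(y-y')$ is uniform and independent of $\Theta y+\theta$. The expected number of pairs is therefore
$$\ll\alpha N^d\,(N/p)^d(\delta/p)^e\ll k.$$

Next let $y_1,\dots,y_j$ be a circuit, with $3\le j\le n$. Up to sign, there is a unique primitive $a\in\mathbb Z^j$ with $\sum a_i=0$ and $\sum a_iy_i=0$. Put $T=\max|a_i|$.

We count the circuits with a given $a$. The matrix with rows $y_i-y_j$, $i<j$, has rank $j-2$. Its $d$ columns lie in the lattice
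$$\Bigl\{z\in\mathbb Z^{j-1}:\sum_{i<j}a_iz_i=0\Bigr\},$$
which has rank $j-2$ and determinant $\asymp T$. If such a circuit exists, the points of this lattice in $[-N,N]^{j-1}$ therefore span its linear hull. By (2), there are $O(N^{j-2}/T)$ of them. So the number of circuits with relation $a$ is
$$\ll N^d(N^{j-2}/T)^d=N^{dj}(NT)^{-d}.\tag{13}$$

If the labels of $j$ points are distinct and affinely dependent, they cannot all lie in $K'$. If they are affinely independent, they all lie in $K'$ with probability $O(p^{(m-D)j})$.

Suppose that $T\le1/(n\delta)$ and that the points of the circuit are admissible, with integer vectors $w_i$. Since $\sum a_i(\Theta y_i+\theta)=0$, every coordinate of $\sum a_iw_i$ has absolute value less than $nT\delta\le1$. Hence $\sum a_iw_i=0$. As $a$ is nonzero modulo $p$, the labels are affinely dependent. These circuits contribute nothing.

Suppose instead that $T>1/(n\delta)$. For each of the $e$ coordinates, independently, the $j$ values of $\Theta y_i+\theta$ modulo 1 are uniformly distributed on the group
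$$\{z\in(\mathbb R/\mathbb Z)^j:a\cdot z=0\}.$$
Choose $i$ with $|a_i|=T$. The coordinates of $z$ other than $z_i$ are independent and uniform. Given these, $z_i$ is uniform on $T$ equally spaced points. So all the coordinates lie in $[0,\delta)$ with probability at most $\delta^{j-1}(\delta+1/T)\ll\delta^j$. The circuit is therefore selected with distinct labels with probability $O(\alpha^j)$.

There are $O(T^{j-2})$ vectors $a$ with a given $T$. Since $d\ge j$, (13) shows that the expected number of the circuits in question of size $j$ is
$$\ll(\alpha N^d)^jN^{-d}\sum_{T>1/(n\delta)}T^{j-2-d}\ll k^jN^{-d}\delta^{d-j+1}.$$
The last expression is largest for $j=n$, where it is $O(k)$ by (12). ∎

## 6. Epilogue

We have not determined the order of $f_n(k)$ for any $n\ge4$. By Theorem 1, the lower bound of Griggs and Rote is sharp exactly when
$$V_{n,n+s}(k)\gg k^{n-1-s/2}\qquad\text{for all }1\le s\le2n.$$
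Theorem 4 shows that extra rank does save a power of $k$ in volume. The saving it provides is less than the factor $k^{s/2}$ that extra rank costs.

In dimension 4 only one rank remains undecided. Theorem 2 and (1) give
$$2^kk^{-5}\ll f_4(k)\ll2^kk^{-47/10},$$
and (6) and Theorem 4 give
$$k^{11/5}\ll V_{4,5}(k)\ll k^{17/6}.$$
By (3) and (4), the lower bound for $f_4(k)$ is sharp if and only if $V_{4,5}(k)\gg k^{5/2}$.

From dimension 5 on, the question also touches coding theory. Suppose that $k$ points of $\mathbb F_p^5$ have the property that any five are affinely independent. Lifting them to integers and adding a coordinate 1 gives $V_{5,6}(k)\le p^5$. So the estimate $f_5(k)\ll2^kk^{-13/2}$ would imply $k\ll p^{10/7}$, whereas the sphere-packing argument gives only $k\ll p^{3/2}$.
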